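\documentclass[aps,prl,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Li}{{\rm Li}}
\newcommand{\im}{{\rm Im}\,}

\begin{document}

\title{Three-Loop Coulomb Branch Amplitudes and the Alphabet of the Deformed Amplituhedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The deformed Amplituhedron is expected to describe finite four-particle amplitudes on the Coulomb branch of planar maximally supersymmetric Yang-Mills theory. With both internal and external masses present, these amplitudes have been integrated through two loops, in families with at most three parameters. We obtain the three-loop amplitude for arbitrary values of all six cross-ratios, as a three-fold integral of explicit weight-three polylogarithms. The main step is an exact angular integration of the massive tennis court by means of image charges. In the kinematics of the deformed Amplituhedron only two integrations remain, and we show that the result is a multiple polylogarithm of uniform weight six. The ten-letter alphabet known from two loops is enlarged by eight letters, and by at most two more. For the $L$-loop ladder we find an exact scaling function that contains the letters $x^{L-1}\pm y$, so that no finite alphabet covers all ladders.
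\end{abstract}

\maketitle

\section{Introduction}

Loop amplitudes with massive particles are much less well understood than massless ones. A convenient place to study them is the Coulomb branch of planar maximally supersymmetric Yang-Mills theory (sYM). There, scalar expectation values give mass to the lines on the perimeter of each diagram. The amplitudes are finite in four dimensions and retain dual conformal symmetry \cite{AHPS}.

Arkani-Hamed, Flieger, Henn, Schreiber and Trnka \cite{AFHST} proposed that one such amplitude arises from a two-parameter deformation of the Amplituhedron \cite{AT}. They integrated it through two loops (see also \cite{FHST}), found a symbol alphabet of ten letters, and suggested a bootstrap of higher orders. Calisto, Hegde, Lagares and Mazzucchelli \cite{CHLM} extended the geometry to general masses. They integrated a three-parameter family, again through two loops, in order to study the walking anomalous dimension of \cite{walk}. To our knowledge, the full three-loop amplitude is available only for massless external particles \cite{CHH}, and for vanishing internal masses \cite{UD,magic,CHC}.

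What happens at three loops when both kinds of mass are present? In this Letter we answer this question by slicing each loop integration into three-spheres. For ladders this is the $O(4)$ expansion of Wick and Cutkosky \cite{WC}, whose role on the Coulomb branch was explained in \cite{hydrogen}. The tennis court contains a triangle of massless propagators, which that expansion does not diagonalize. We show that its angular integrals can nevertheless be done in closed form, for arbitrary masses. We then specialize to the deformed Amplituhedron, determine the class of functions, and show that new singularities appear at three loops.

\section{Three-loop integrand}

Let $x_1,\dots,x_4$ be dual coordinates, and let the four expectation values have magnitudes $m_i$ and relative $SO(6)$ angles $\theta_{ij}$. The six dual conformal invariants are
\begin{equation}
c_{ij}=\frac{x_{ij}^2+m_i^2+m_j^2}{2m_im_j}\,,\qquad c_{ii}=1\,,
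\end{equation}
and the on-shell conditions read $c_{i,i+1}=\cos\theta_{i,i+1}$. We write
\begin{equation}
c_{13}=\tfrac12\left(x+x^{-1}\right),\quad c_{24}=\tfrac12\left(y+y^{-1}\right),\quad x=e^{-\varphi},\quad h_{ij}=c_{ij}-\cos\theta_{ij}\,,
\end{equation}
\begin{equation}
\xi_x=\frac{1+x^2-2x\cos\theta_{13}}{1-x^2}\,,\qquad \xi_y=\frac{1+y^2-2y\cos\theta_{24}}{1-y^2}\,.
\end{equation}
The deformed Amplituhedron of \cite{AFHST} has $c_{i,i+1}=0$, and the normalization used there corresponds to $\theta_{13}=\theta_{24}=0$.

The planar three-loop integrand consists of ladders and tennis courts \cite{BDS}, and it remains valid in higher dimensions \cite{highD}. It gives the Coulomb branch integrand when the expectation values are read as extra components of the $x_i$ \cite{AHPS,HNSS,CHC}. We take this integrand as our input. For the amplitude divided by its tree value, $M=1+\sum_L g^{2L}M^{(L)}$ with $g^2=g_{\rm YM}^2N_c/(16\pi^2)$, it states that
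\begin{equation}\label{M3}
M^{(1)}=-I_1\,,\qquad M^{(2)}=\frac12\sum_{\rm cyc}I_2\,,\qquad M^{(3)}=-\sum_{\rm cyc}\Big(\frac12 I_3+I_{\rm tc}\Big)\,.
\end{equation}
The sums run over the four cyclic relabelings of the external points. With $D_{ia}=x_{ia}^2+m_i^2$, $\hat s=2m_1m_3h_{13}$ and $\hat t=2m_2m_4h_{24}$, the Euclidean integrals are
\begin{align}
I_L&=\hat s^L\,\hat t\int\prod_{a=5}^{L+4}\frac{d^4x_a}{\pi^2D_{1a}D_{3a}}\;\frac{1}{D_{25}\,x_{56}^2\cdots x_{L+3,L+4}^2\,D_{4,L+4}}\,,\\
I_{\rm tc}&=\hat s^2\,\hat t\int\frac{d^4x_5\,d^4x_6\,d^4x_7}{\pi^6}\,\frac{D_{45}}{D_{15}D_{25}D_{35}\;D_{16}D_{46}\;D_{37}D_{47}\;x_{56}^2x_{57}^2x_{67}^2}\,.
\end{align}
We evaluate them for generic real $x_i$ and $m_i>0$, and continue analytically afterwards.

\section{Ladders at all loop orders}

Dual conformal symmetry allows us to set $x_1=x_3=0$ and $m_1=1/m_3=e^{\varphi/2}$. A loop point is written as $x_a=e^{\sigma_a}n_a$ with $n_a\in S^3$, and $\sigma_{ab}=\sigma_a-\sigma_b$. If $dn$ has unit total volume, then $d^4x_a/\pi^2=2e^{4\sigma_a}d\sigma_a\,dn_a$. The propagators are $D_{ia}=2m_ie^{\sigma_a}P_i(a)$, where
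\begin{equation}
P_1=\cosh(\sigma-\tfrac\varphi2)\,,\qquad P_3=\cosh(\sigma+\tfrac\varphi2)\,,\qquad P_j=A_j(\sigma)-b_j\,v_j\!\cdot n\quad(j=2,4)\,.
\end{equation}
Here $v_j=x_j/|x_j|$ and $b_j=|x_j|/m_j$, and we set $v_2\cdot v_4=\cos\vartheta$. In terms of the invariants,
\begin{align}
A_j(\sigma)&=\frac{c_{1j}\sinh(\frac\varphi2+\sigma)+c_{3j}\sinh(\frac\varphi2-\sigma)}{\sinh\varphi}\,,\\
b_jb_k\,v_j\!\cdot v_k&=\frac{c_{13}(c_{1j}c_{3k}+c_{3j}c_{1k})-c_{1j}c_{1k}-c_{3j}c_{3k}}{c_{13}^2-1}-c_{jk}\,,
\end{align}
and $\sqrt{-\det c}=b_2b_4\sinh\varphi\,\sin\vartheta$.

The angle-dependent propagators have the standard Gegenbauer expansions \cite{CKT}. With $U_{k-1}(\cos\gamma)=\sin k\gamma/\sin\gamma$,
\begin{align}
G_{ab}&\equiv\frac{e^{\sigma_a+\sigma_b}}{x_{ab}^2}=\sum_{k\ge1}e^{-k|\sigma_{ab}|}\,U_{k-1}(n_a\!\cdot n_b)\,,\label{gegen}\\
\frac1{P_j}&=\frac2{b_j}\sum_{k\ge1}\rho_j^k\,U_{k-1}(v_j\!\cdot n)\,,\qquad \rho_j(\sigma)=\frac{b_j}{A_j+\sqrt{A_j^2-b_j^2}}\,.\label{rho}
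\end{align}
They are integrated using
\begin{equation}\label{conv}
\int dn\,U_{k-1}(v\cdot n)\,U_{l-1}(n\cdot v')=\frac{\delta_{kl}}{k}\,U_{k-1}(v\cdot v')\,.
\end{equation}
Each loop of the ladder thus contributes a factor $1/k$, and the sum over $k$ is a classical polylogarithm. Numbering the radii from $1$ to $L$, we obtain
\begin{equation}\label{ladder}
I_L={\cal N}\,\xi_x^{L-1}\int\prod_{a=1}^Ld\sigma_a\,V(\sigma_a)\;\im\Li_L\!\left(e^{i\vartheta}\rho_2(\sigma_1)\rho_4(\sigma_L)\,e^{-\Delta}\right),
\end{equation}
where
\begin{equation}
\Delta=\sum_{a=1}^{L-1}|\sigma_{a,a+1}|\,,\qquad V=\frac{\sinh\varphi}{P_1P_3}\,,\qquad {\cal N}=\frac{2h_{13}h_{24}}{\sqrt{-\det c}}\,.
\end{equation}

\section{Integrated tennis court}

In the same variables,
\begin{equation}\label{Jdef}
I_{\rm tc}=h_{13}^2h_{24}\int\frac{d\sigma_5\,d\sigma_6\,d\sigma_7}{P_1(5)P_3(5)P_1(6)P_3(7)}\int dn_5\,\frac{P_4(5)}{P_2(5)}\,J\,,\qquad
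J=\int dn_6\,dn_7\,\frac{G_{56}G_{57}G_{67}}{P_4(6)P_4(7)}\,.
\end{equation}
At fixed radii, $J$ depends on $n_5$ only through the angle $\gamma$ between $n_5$ and $v_4$. We first compute $J$, and then its partial waves.

{\it Image charges.} The integral $J$ runs over two disjoint spheres $S$ and $S'$, and it has conformal weight three at each integration point. We may therefore pass to conformal coordinates $\omega$ in which $x_5$ is at infinity and $(x_4,m_4)=(0,1)$. This gives
\begin{equation}
J=\frac1{P_4(5)^2}\int\frac{dS\,dS'}{(2\pi^2)^2}\,\frac{1}{(1+|\omega|^2)\,|\omega-\omega'|^2\,(1+|\omega'|^2)}\,,
\end{equation}
which is the electrostatic energy of two charged spheres.

As in Neumann's classical image construction, each sphere can be replaced by a line charge. Let $S$ have center $o=|o|\hat o$ and radius $a$. On $S$ one has $1+|\omega|^2=(|o|/d)\,|\omega-o+d\,\hat o|^2$, where $d<a$ solves $(|o|-d)(|o|-a^2/d)=-1$. Expanding about $o$ and using (\ref{conv}), one finds term by term that
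\begin{equation}\label{image}
\int\frac{dS}{2\pi^2}\,\frac{1}{(1+|\omega|^2)\,|\omega-\omega'|^2}=\frac{a}{|o|}\int\frac{ds}{|o-s\,\hat o-\omega'|^2}\,.
\end{equation}
The range is $0<s<d$ for $\omega'$ outside $S$, and $s>a^2/d$ for $\omega'$ inside. The integral over $s$ supplies the factor $1/k$ of (\ref{conv}).

The two ends of the segment have an invariant meaning. One end, $\omega_0$, is a point whose squared distance is proportional to $P_4$ on $S$. The other end, $\omega_1$, is either $x_5$ or its inverse in $S$. Both lie on the side of $S$ facing away from $S'$, so (\ref{image}) can be applied to $S'$ as well.

Since $d<|o|<a^2/d$, each segment lies on a ray from the origin. We use a complex coordinate in the plane of the two rays. Then $|\omega|\partial_{|\omega|}\,|\omega'|\partial_{|\omega'|}\Li_2(\omega/\omega')=\omega/(\omega-\omega')$, and the two line integrals give
\begin{equation}\label{Edef}
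J=\frac{a\,a'\,|E|}{P_4(5)^2\,|o\wedge o'|}\,,\qquad E=\im\sum_{i,j=0}^1(-1)^{i+j}\,\Li_2\!\left(\frac{\omega_i}{\omega_j'}\right).
\end{equation}
An endpoint at infinity is understood as a limit along its ray.

To convert the prefactor, consider the volume spanned in embedding space by the vectors representing $x_5$, $(x_4,m_4)$ and the two spheres. The latter are the unit vectors associated with $\sinh(\sigma-\sigma_{6,7})$, or in the new frame with $(|\omega-o|^2-a^2)/2a$ and its primed version. The volume equals $P_4(5)|o\wedge o'|/(aa')$ in the new frame, and $b_4\sin\gamma\,\sinh|\sigma_{67}|$ in the old one. Hence
\begin{equation}\label{JE}
P_4(5)\,J=\frac{|E|}{b_4\sin\gamma\,\sinh|\sigma_{67}|}\,.
\end{equation}
The numerator of the tennis court cancels the remaining factor $1/P_4(5)$, and this makes the last angular integral tractable.

{\it Dependence on the angle.} We set
\begin{equation}
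p=e^{-|\sigma_{56}|},\quad q=e^{-|\sigma_{57}|},\quad w=e^{-|\sigma_{67}|},\quad \rho=\rho_4(\sigma_6),\quad \rho'=\rho_4(\sigma_7),\quad z=e^{i\gamma}.
\end{equation}
As a function of these variables, $J$ is unchanged by $\sigma\to-\sigma$ and by $6\leftrightarrow7$. It therefore suffices to treat two orderings, where we also use a dilatation to put $\sigma_5=0$:
\begin{equation}
{\rm I}:\ \ \sigma_6<\sigma_5<\sigma_7\,,\ \ w=pq\,;\qquad\qquad {\rm II}:\ \ \sigma_5<\sigma_6<\sigma_7\,,\ \ w=q/p\,.
\end{equation}
Let $\zeta$ be the complex coordinate in the plane of $x_4$ and $x_5$, with $x_4>0$ and $x_5=z$, and let $R=e^{\sigma_6}$. The four endpoints are
\begin{equation}
\zeta_0=R\rho\,,\qquad \zeta_1=p^2z\ \ ({\rm I})\ \ \text{or}\ \ z\ \ ({\rm II})\,,\qquad \zeta_0'=\frac1{q\rho'}\,,\qquad \zeta_1'=\frac z{q^2}\,.
\end{equation}
The conformal map is $\omega\propto N(\zeta)/(\zeta-z)$, with $N(\zeta)=(\zeta-x_4)(\bar z-x_4)+m_4^2$. The value $N(z)$ is real. Since $R^2+x_4^2+m_4^2=x_4R(\rho+1/\rho)$, the other values we need factorize,
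\begin{equation}\label{factor}
N(R^2z)=-x_4\bar z\,(1-R\rho z)(1-Rz/\rho)\,,\qquad N(R\rho^{\pm1})=(R\rho^{\pm1}-x_4)(\bar z-R\rho^{\mp1})\,,
\end{equation}
and likewise with $(R,\rho)\to(1/q,\rho')$.

Differentiating (\ref{Edef}) gives
\begin{equation}
dE=\im\Big[\chi\,d\log\frac{\omega_0}{\omega_0'}+\eta\,d\log\frac{\omega_1}{\omega_0}+\eta'\,d\log\frac{\omega_1'}{\omega_0'}\Big]\,,
\end{equation}
\begin{equation}
e^\chi=\frac{(\zeta_1-\zeta_0')(\zeta_0-\zeta_1')}{(\zeta_1-\zeta_1')(\zeta_0-\zeta_0')}\,,\qquad
e^\eta=\frac{(\zeta_1-\zeta_0')N(\zeta_1')}{(\zeta_1-\zeta_1')N(\zeta_0')}\,,\qquad
e^{\eta'}=\frac{(\zeta_1'-\zeta_1)N(\zeta_0)}{(\zeta_1'-\zeta_0)N(\zeta_1)}\,.
\end{equation}
Because $\omega_1/\omega_0$ and $\omega_1'/\omega_0'$ are real, only the imaginary parts of $\eta$ and $\eta'$ matter. The branches are fixed at $\gamma=0$, where the segments are collinear and disjoint and all three logarithms are real. We introduce
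\begin{equation}
\tau(u)=\frac12\,\frac{u+1}{u-1}\,,\qquad \ell(u)=\log(1-u)\,,
\end{equation}
\begin{equation}
\ell_1=\ell(p\rho z)\,,\qquad \ell_2=\ell(q\rho'z)\,,\qquad \ell_3=\ell(pw\rho'z)\,,\qquad \ell_4=\ell(qw\rho z)\,.
\end{equation}
Inserting (\ref{factor}) yields
\begin{align}\label{dE}
\partial_\gamma E={\rm Re}\,\Big\{&\chi\Big[\tau\Big(\frac{Rz}\rho\Big)-\tau\Big(\frac z{R\rho}\Big)+\tau(q\rho'z)-\tau\Big(\frac{\rho'z}q\Big)\Big]\nonumber\\
&+\eta\Big[\tau(p\rho z)+\tau\Big(\frac z{p\rho}\Big)\Big]+\eta'\Big[\tau(q\rho'z)+\tau\Big(\frac z{q\rho'}\Big)\Big]\Big\}\,,
\end{align}
where, up to real terms in $\eta$ and $\eta'$,
\begin{align}
{\rm I}:&\quad \chi=\ell_3+\bar\ell_4-\ell(w^2)-\ell(w\rho\rho')\,, &\eta&=\ell_3-\ell_2\,, &\eta'&=\ell_4-\ell_1\,,\\
{\rm II}:&\quad \chi=\ell_2+\bar\ell_4-\ell(q^2)-\ell(w\rho\rho')\,, &\eta&=0\,, &\eta'&=\ell_4-\ell_1\,.
\end{align}
The two cases agree at $p=1$. As $J>0$, the sign of $E$ is constant for $0<\gamma<\pi$. To find it, take $\rho=\epsilon p$ and $\rho'=\epsilon q$ with $0<\epsilon<1$ and $p,q\to0$. Then (\ref{dE}) gives $E\simeq2\epsilon p^2q^2\sin\gamma\,(1-\epsilon\cos\gamma)$, so $E>0$. The same expression follows from (\ref{Jdef}) and (\ref{JE}), which checks the normalization.

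{\it Partial waves.} Write $E=\sum_k\Psi_k\sin(k\gamma)/k$. Then $\sum_k\Psi_kz^k$ is the part of $2\partial_\gamma E$ with positive powers of $z$. Using $\tau(1/u)=-\tau(u)$, every term of $2\partial_\gamma E$ takes the form $\tau(z/z_0)[f(z)+\tilde f(1/z)]$, with $f$ and $\tilde f$ analytic in the unit disk. Up to a constant, its positive part is $\tau(z/z_0)[f(z)+\tilde f(1/z_0)]$ if $|z_0|>1$, and
\begin{equation}
\{f\}_{z_0}\equiv\tau(z/z_0)\,[f(z)-f(z_0)]
\end{equation}
if $|z_0|<1$. At $z_0=(\rho/p)^{\pm1}$ and $(\rho'/q)^{\pm1}$ the coefficient of $\tau$ vanishes, so the two rules coincide there. Collecting the eight poles, we find
\begin{align}
\Psi_{\rm I}(z)={}&\tau(p\rho z)\big[\ell_3+\ell_4-\ell_2-\ell(w^2)\big]+\{\ell_3\}_{\rho/p}-\{\ell_4\}_{p/\rho}-\{\ell_2\}_{p\rho}+(p,\rho\leftrightarrow q,\rho')\,,\label{PsiI}\\
\Psi_{\rm II}(z)={}&\tau(q\rho'z)\big[\ell_2+\ell_4-\ell_1+\kappa\big]-\tau(p\rho z)\big[\ell_4+\kappa\big]-\{\ell_1\}_{q\rho'}\nonumber\\
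&+\{\ell_2\}_{p\rho}-\{\ell_2\}_{\rho/p}-\{\ell_2\}_{q/\rho'}+\{\ell_4\}_{p/\rho}+\{\ell_4\}_{\rho'/q}\,,\label{PsiII}
\end{align}
with $\kappa=\ell(pq\rho\rho')-\ell(w\rho\rho')-\ell(q^2)$. We use $\Psi=\Psi_{\rm I}$ if $\sigma_5$ lies between the other two radii, and $\Psi=\Psi_{\rm II}$ if $\sigma_6$ does. If $\sigma_7$ does, we use $\Psi_{\rm II}$ with $p,\rho\leftrightarrow q,\rho'$.

The integral over $n_5$ now follows from (\ref{rho}), (\ref{conv}) and (\ref{JE}). It produces the weight-three polylogarithm
\begin{equation}
{\cal G}(z)=\sum_{k\ge1}\frac{\Psi_kz^k}{k^2}=\int_0^z\frac{dz'}{z'}\,\log\frac z{z'}\,\big[\Psi(z')-\Psi(0)\big]\,,
\end{equation}
and we arrive at
\begin{equation}\label{tennis}
I_{\rm tc}={\cal N}\,\xi_x\int d^3\sigma\;V(\sigma_5)\,K\;\im{\cal G}\big(e^{i\vartheta}\rho_2(\sigma_5)\big)\,,\qquad K=\frac{\sinh\varphi}{P_1(6)P_3(7)\sinh|\sigma_{67}|}\,.
\end{equation}
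Equations (\ref{M3}), (\ref{ladder}) and (\ref{tennis}) give the three-loop amplitude for arbitrary masses.

\section{Amplitudes in deformed Amplituhedron kinematics}

The three-parameter family of \cite{CHLM} corresponds to $b_2=b_4=b$ and $A_2=A_4=\sqrt{1+b^2}\cosh\sigma$. It has
\begin{equation}
c_{i,i+1}=\sqrt{1+b^2}\,\cosh\tfrac\varphi2\,,\qquad c_{24}=1+b^2(1-\cos\vartheta)\,.
\end{equation}
We move $b$ from small positive values to the segment between $0$ and $-i$, reading $\im f(e^{i\vartheta})$ as $[f(e^{i\vartheta})-f(e^{-i\vartheta})]/2i$. Along the way ${\rm Re}\,P_j>0$ and $|\rho_j|<1$, so both sides of (\ref{ladder}) and (\ref{tennis}) stay analytic. The endpoint $b=-i$ is the deformed Amplituhedron, with $y=e^{i\vartheta}$. Since $V$ and $K$ damp large $|\sigma|$, the limit can be taken under the integral, where it sets $\rho_j=-i$. The result is
\begin{equation}\label{main}
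M^{(3)}(x,y)=-\xi_x^3\xi_y\,{\cal L}_3(x,y)-2\xi_x^2\xi_y\,{\cal T}(x,y)+(x\leftrightarrow y)\,,
\end{equation}
where $I_L=\xi_x^L\xi_y{\cal L}_L$, $I_{\rm tc}=\xi_x^2\xi_y{\cal T}$, and
\begin{align}
{\cal L}_L&=\int\prod_{a=1}^Ld\sigma_a\,V(\sigma_a)\,\Big[\Li_L(-y\,e^{-\Delta})-\Li_L(-e^{-\Delta}/y)\Big]\,,\label{LL}\\
{\cal T}&=\int d^3\sigma\;V(\sigma_5)\,K\,\Big[{\cal G}(-iy)-{\cal G}(-i/y)\Big]_{\rho=\rho'=-i}\,.\label{TT}
\end{align}
Here $\Psi$ is a real function of $u=-iz$, analytic away from $u\ge1$, and it is evaluated at $u=-y^{\pm1}$. The formulas therefore hold for all $y>0$. For $L=1$ we get ${\cal L}_1=2\log x\log y$, in agreement with \cite{AFHST}.

The square brackets depend only on differences of the $\sigma_a$. The integral over a common shift is done by partial fractions,
\begin{equation}\label{shift}
\int\frac{d\sigma}{\prod_{j=1}^{2n}\cosh(\sigma-a_j)}=2(-1)^{n+1}\sum_j\frac{a_j}{\prod_{l\ne j}\sinh(a_j-a_l)}\,.
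\end{equation}
This turns ${\cal L}_3$ and ${\cal T}$ into two-fold integrals, with an elementary function of $x$ multiplying a weight-three function of $y$.

\section{Weight and symbol alphabet}

The measures in (\ref{LL}) and (\ref{TT}) are products of $d\log$ forms, because
\begin{equation}
V=\partial_\sigma\log\frac{P_3}{P_1}\,,\qquad K={\rm sgn}(\sigma_{76})\,V(\sigma_6)\,\partial_{\sigma_7}\log\frac{|\sinh\sigma_{76}|}{P_3(7)}\,.
\end{equation}
For each ordering of the radii, all letters of the integrand are monomials or binomials in $e^{\sigma_a}$, $x$ and $y$. In any one variable, a binomial splits into linear factors. Its roots are monomials in the other variables, with rational exponents and with roots of unity as coefficients. The integral over that variable is then a hyperlogarithm whose weight is higher by one. Its new letters are differences of roots and endpoints \cite{hyperlog}, which are again binomials. By induction, ${\cal L}_L$ and ${\cal T}$ are pure multiple polylogarithms of weight $2L$ and $6$, with monomial and binomial letters.

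We now ask which binomials can occur. We count letters by the curves on which they vanish, so that for instance $\sqrt x\pm y$ are not distinguished from $x-y^2$. In the variables $\sigma_a$, all singularities and boundaries lie on hyperplanes, and these are only translated when $x$ and $y$ vary. The integral continues analytically as long as their intersection pattern is unchanged \cite{Pham}. Away from $x,y\in\{0,\infty\}$, a singularity thus requires linearly dependent hyperplanes to acquire a common point.

For the ladder the hyperplanes are, modulo $i\pi$,
\begin{equation}\label{hyper}
\sigma_a\equiv\pm\tfrac\varphi2+\tfrac{i\pi}2\,,\qquad \sigma_{ab}\equiv0\,,
\end{equation}
together with $\Delta\equiv\pm\log y$. The set (\ref{hyper}) degenerates only at $x=\pm1$. Each of its intersections contains a point at which all $\sigma_{ab}\equiv0$ or $\pm\varphi$. If $\Delta$ is constant on that intersection, then $\Delta\equiv j\varphi$ with $|j|\le L-1$. The letters of ${\cal L}_L$ therefore belong to
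\begin{equation}\label{AL}
{\cal A}_L=\{x,\ y,\ 1\pm x\}\cup\{1\pm x^jy:\ |j|\le L-1\}\,.
\end{equation}
The set ${\cal A}_2$ is the ten-letter alphabet of \cite{AFHST}.

For ${\cal T}$ we apply the argument separately to each brace in (\ref{PsiI}) and (\ref{PsiII}), and to each remaining product of a $\tau$ with a single logarithm. A cutoff $|\sigma_{67}|>\varepsilon$ makes the terms finite. It only displaces a hyperplane, and it is removed in the sum. A term of ${\cal G}$ can be singular where $z$ meets its pole or its branch point, where these two meet each other, or where a $z$-independent logarithm is singular. Besides (\ref{hyper}), this gives
\begin{equation}
\pm\log y\equiv\sigma_{56}\,,\ \ \sigma_{57}\,,\ \ \sigma_{56}+\sigma_{76}\,,\ \ \sigma_{57}+\sigma_{67}\,,\qquad\text{and}\qquad \sigma_{56}+\sigma_{57}\equiv0\,.
\end{equation}
Without the last hyperplane we again find ${\cal A}_3$. The last hyperplane occurs only in terms free of $\ell_3$ and $\ell_4$, so it is combined only with $\pm\log y\equiv\sigma_{56},\sigma_{57}$. It implies $2\sigma_{56}\equiv\sigma_{76}$, and it adds the curves $x^2=-1$ and $y^2=\pm x^j$ with $|j|\le1$. The alphabet through three loops is thus contained in
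\begin{equation}\label{A3}
{\cal A}_2\ \cup\ \{x^2\pm y,\ 1\pm x^2y,\ x\pm y^2,\ 1\pm xy^2\}\ \cup\ \{1+x^2,\ 1+y^2\}\,.
\end{equation}
We show next that all eight letters in the middle set are present.

\section{Exact results in kinematic limits}

{\it Scaling limit $y\sim x^{L-1}$.} Let $L\ge2$, and send $x\to0$ at fixed $r=y/x^{L-1}$. The first polylogarithm in (\ref{LL}) drops out. By the inversion formula, the second term equals $(-1)^L\Li_L(-ye^\Delta)$ plus a polynomial in $\Delta+\log y$. The latter integrates to a polynomial in $\log r$.

For fixed signs of the $\sigma_{a,a+1}$ we have $\Delta=\sum_a\nu_a\sigma_a$ with integers $|\nu_a|\le2$. The sum $\sum_a|\nu_a|$ reaches its maximum $2(L-1)$ only for the two alternating sign patterns. The bound $|\Li_L(-t)|\le{\rm const}\,\sqrt t$ for $t>0$ shows that all other patterns are suppressed by a power of $x$, and it also dominates the alternating ones. In these we put $\sigma_a=\pm(-1)^a(\varphi/2+\lambda_a)$, so that
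\begin{equation}
V\to\frac2{1+e^{2\lambda_a}}\,,\qquad ye^\Delta=r\,e^{\lambda_1+2\lambda_2+\dots+2\lambda_{L-1}+\lambda_L}\,.
\end{equation}
The $\lambda_a$ integrals factorize once we insert
\begin{equation}\label{mellin}
\Li_L(-t)=-\int_{{\rm Re}\,k=\frac12}\frac{dk}{2\pi i}\,\frac{\pi\,t^k}{k^L\sin\pi k}\,,\qquad \int\frac{2e^{k\lambda}\,d\lambda}{1+e^{2\lambda}}=\frac{\pi}{\sin(\pi k/2)}\,.
\end{equation}
Up to the polynomial in $\log r$, the ladder ${\cal L}_L$ therefore tends to
\begin{equation}\label{RL}
R_L(r)=2(-1)^{L+1}\int_{{\rm Re}\,k=\frac12}\frac{dk}{2\pi i}\,\frac{\pi^{L+1}\,r^k}{k^L\,\sin^{L-1}(\pi k)\,\sin^2(\pi k/2)}\,.
\end{equation}
Summing residues, and writing $l=\log r$, we obtain
\begin{align}
R_2={}&l^2\,\Li_2(r^2)-2l\,\Li_3(r^2)+\tfrac32\Li_4(r^2)+2\pi^2\Li_2(-r)\,,\\
R_3={}&-\tfrac16(l^3+\pi^2l)\,\Li_3(r^2)+\tfrac14(3l^2+\pi^2)\,\Li_4(r^2)-\tfrac32\,l\,\Li_5(r^2)+\tfrac54\Li_6(r^2)\nonumber\\
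&-2\pi^2\big[l\,\Li_3(r)-3\Li_4(r)\big]\,.
\end{align}
Up to a polynomial in $l$, $R_2$ equals the term $\frac12Q(y^2/x^2)$ in the double box of \cite{AFHST}.

For general $L$ the poles of highest order are at even $k$. They give
\begin{equation}
R_L=\frac{(-1)^L\,2^{3-L}}{L!}\;l^L\,\Li_L(r^2)+\text{lower powers of }l\,.
\end{equation}
Hence the symbol of $R_L$ contains both $1-r$ and $1+r$. Every letter in (\ref{AL}) other than $x^{L-1}\pm y$ degenerates to a monomial in the limit, so these two letters must occur in ${\cal L}_L$. The letters $1\pm x^{L-1}y$ follow from the antisymmetry of (\ref{LL}) under $y\to1/y$. In particular, no finite alphabet describes all ladders.

The four prefactors in (\ref{main}) are linearly independent functions of $x$ and $y$, for any fixed $\theta_{13}$ and $\theta_{24}$. No term in the symbols of the ladders can therefore cancel in $M^{(3)}$. This proves that the three-loop amplitude contains the eight new letters of (\ref{A3}).

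The remaining two limits serve as checks of our formula for the tennis court.

{\it High-energy limit.} According to the conjecture of \cite{AFHST}, $\log M$ becomes a polynomial in $\log x$ and $\log y$ for $x,y\to0$. If this extends to $y=rx^2$, the function $R_3$ has to cancel from (\ref{main}) at leading power, where $\xi_x,\xi_y\to1$.

In ${\cal T}(x,y)$ the relevant region has $\sigma_6\simeq\varphi/2$ and $\sigma_7\simeq-\varphi/2$, with $\sigma_5$ close to one of them. There $VK$ tends to the same product as for the ladder, and every $\tau$ tends to $\frac12$. Then $\Psi$ contains $\ell_3$ or $\ell_4$ with unit coefficient, which gives $-R_3$. In ${\cal T}(y,x)$ the relevant region has $\sigma_5$ midway between $\sigma_6$ and $\sigma_7$, where $V\to2$ and $\Psi_{\rm I}\to-z\partial_z(\ell_1\ell_2)$. The $\sigma_5$ integral is a convolution of two logarithms, and (\ref{mellin}) gives $\frac12R_3$ up to a polynomial. The combination in (\ref{main}) is $R_3-2R_3+R_3=0$, as required.

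{\it Regge limit.} For $y\to0$ one expects $M\propto y^{\Gamma}$, where $\Gamma$ is the angle-dependent cusp anomalous dimension \cite{HNSS,AFHST}. Its part linear in $\xi_x$ is \cite{CHMS}
\begin{equation}\label{cusp}
\xi_x\Big[2g^2\varphi-\tfrac43g^4\varphi(\varphi^2+\pi^2)+\tfrac43g^6\varphi(\varphi^2+\pi^2)^2+\dots\Big]\,.
\end{equation}
Both (\ref{PsiI}) and (\ref{PsiII}) satisfy $\Psi(\infty)-\Psi(0)=-2|\sigma_{67}|$. Using (\ref{shift}), we find
\begin{equation}
{\cal T}\simeq\log^2y\int d^3\sigma\,VK\,|\sigma_{67}|=\tfrac43\varphi^2(\varphi^2+\pi^2)\log^2y\,.
\end{equation}
The coefficient of $\log^2y$ in $-2\xi_x^2{\cal T}$ is thus the product of the first two terms of (\ref{cusp}), as exponentiation demands.

The three-loop term of (\ref{cusp}) is probed by the crossed limit $x\to0$. Here $V\to2$ on an interval of length $\varphi$, and the part of $K$ symmetric in $6\leftrightarrow7$ tends to $2\coth|\sigma_{67}|$. For $|y|=1$ this gives
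\begin{equation}
{\cal L}_3+2{\cal T}\simeq\varphi\sum_{k\ge1}(-1)^{k-1}(y^{-k}-y^k)\Big(\frac{32}{k^5}+\frac{8t_k}{k^2}\Big)\,,\qquad t_k=\int d\sigma_6\,d\sigma_7\,\coth|\sigma_{67}|\;\psi_k\,,
\end{equation}
where $\psi_k$ is the coefficient of $u^k$ in $\Psi$. Equation (\ref{cusp}), with $x\leftrightarrow y$, predicts $t_k=16/k^3-8\zeta_2/k$. We test this for $k=1$, where
\begin{equation}
\psi_1^{\rm I}=-(p+q)(1-w)\Big[1+\frac{\ell(w)}w\Big]\,,\qquad \psi_1^{\rm II}=(1-w)\Big[\Big(p+\frac1q\Big)\log\frac{1+pq}{1-q^2}-p-q\Big]\,.
\end{equation}
There are two orderings of type I and four of type II. Integrating over $p$ at fixed $w$, we find
\begin{equation}
t_1=4\int_0^1\frac{dw}w\,\frac{1+w^2}{1+w}\Big[\frac{4\arctan\sqrt w}{\sqrt w}-\frac{1-w}w\log\frac{1+w}{1-w}-2\Big]=16-8\zeta_2\,,
\end{equation}
in agreement with the prediction.

\section{Summary and Outlook}

We reduced the three-loop four-particle amplitude on the Coulomb branch, for arbitrary masses, to three-fold integrals of explicit weight-three functions. The same method gives the ladders at every loop order. In the kinematics of the deformed Amplituhedron the amplitude is polylogarithmic, and its alphabet through three loops has between eighteen and twenty letters. A bootstrap based on the two-loop alphabet alone therefore fails at three loops, and the ladders bring in new letters at each further order.

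Several points remain open. We have not expanded ${\cal L}_3$ and ${\cal T}$ in a basis of weight-six polylogarithms. Doing so would decide whether $1+x^2$ and $1+y^2$ occur, and would give the three-loop constant in the high-energy limit. We also took the integrand from field theory, and have not derived it from the three-loop geometry.

Since (\ref{ladder}) and (\ref{tennis}) cover the family of \cite{CHLM}, they can be used to test at three loops the proposal made there, that the walking anomalous dimension is fixed by the cusp and octagon anomalous dimensions. It would also be interesting to see whether image charges help at four loops, where the massless propagators form more complicated cycles.

\end{document}
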